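\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}

\def\P{\mathbb{P}}
\def\E{\mathbb{E}}
\def\Oo{\mathcal{O}}
\def\Xt{\tilde{X}}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[lem]{Remark}
\newtheorem{defn}[lem]{Definition}
\newtheorem{assu}{Assumption}

\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}

\title{Lyapunov exponents, degrees and the heat flow on a K\"ahler manifold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Daniel and Deroin bounded the Lyapunov exponents of a flat bundle over a compact K\"ahler manifold from below by the degrees of its holomorphic subbundles, and determined when equality holds. We give a short proof of their theorem by applying the heat flow to a few explicit functions on the universal cover. We then recover their expression of the gap as an intersection number. Irreducibility suffices where they assume strong irreducibility.
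\end{abstract}

\section*{Introduction}

Let $(X,\omega)$ be a compact connected K\"ahler manifold of dimension $d$, carrying a flat complex vector bundle $E$ of rank $r$. Parallel transport along Brownian paths has Lyapunov exponents $\lambda_1\geq\dots\geq\lambda_r$. A holomorphic subbundle $F\subset E$ of co-rank $k\geq1$ has a degree
$$\deg(F)=\frac{d}{\int_X\omega^d}\int_X c_1(F)\wedge\omega^{d-1}.$$
It also defines a divisor $D_F$ in the foliated manifold $\P(\Lambda^kE)$. The trace of $D_F$ on the Grassmann bundle $\Gr(k,E)$ consists of the $k$-planes that are not complementary to $F$.

The link between exponents and degrees goes back to Kontsevich--Zorich \cite{KZ} and Forni \cite{For}. Over curves, inequalities were obtained by Deroin--Dujardin \cite{DeDu} in rank $2$ and by Eskin--Kontsevich--M\"oller--Zorich \cite{EKMZ} in any rank. In any dimension, the theorem of Daniel and Deroin \cite{DD} says that
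\begin{equation}\label{ineq}
\lambda_1+\dots+\lambda_k\geq\pi\deg(F),
\end{equation}
and that, if $\Lambda^kE$ is strongly irreducible, every harmonic measure $\nu$ on $\P(\Lambda^kE)$ satisfies
\begin{equation}\label{crit}
\lambda_1+\dots+\lambda_k=\pi\deg(F)\iff\supp(\nu)\cap D_F=\emptyset.
\end{equation}
More precisely, $\nu$ defines a pluriharmonic current $T_\nu$ with the same support, and
\begin{equation}\label{gap}
\lambda_1+\dots+\lambda_k=T_\nu\big(c_1(\Oo(1))\big)=\pi\deg(F)+T_\nu\cap[D_F],
\end{equation}
where the last term is a geometric intersection number. Over curves, Costantini \cite{Cos} has since described the gap by counting zeros in large discs. Yu and Zhang \cite{YZ} have adapted the method of \cite{DD} to punctured curves, using a regularized Poincar\'e--Lelong formula. In these two works irreducibility already replaces strong irreducibility.

In \cite{DD}, the criterion \eqref{crit} is deduced from \eqref{gap}. That route uses Garnett's local structure and ergodic theory of harmonic measures, Candel's ergodicity theorem, Li's Liouville theorem for integrable harmonic functions, a lemma saying that harmonic measures charge no proper subspace, and a cut-off computation with currents near $D_F$.

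Our proof of \eqref{ineq} and \eqref{crit}, in Sections \ref{sec1} and \ref{sec2}, needs none of these, and no ergodic theorem beyond the definition of the exponents. Let $\ell:\Lambda^kE\to\det(E/F)$ be the projection and let $(v_i)$ be a basis of flat sections over the universal cover. We compute the Laplacian of
$$\frac1\varepsilon\log\sum_i|\ell(v_i)|^\varepsilon.$$
For $\varepsilon=2$ this gives \eqref{ineq}. If the leaves of the $v_i$ stay away from $D_F$, letting $\varepsilon\to0$ gives the opposite inequality. For the remaining implication, we use the fact that the heat flow turns the singular function $\log(|\ell(v)|/|v|)$ into a bounded one, which can be integrated against $\nu$ directly. In Section \ref{sec3} we obtain \eqref{gap} from the same computation, by Tonelli's theorem and an argument of Furstenberg and Kifer \cite{FK}.

Several ideas are borrowed. The comparison of $|v|$ with $|\ell(v)|$ is the key step of \cite{EKMZ}. Flat sections for which $\ell(v)$ has no zero underlie the formulas of \cite{KZ,For}. Counting zeros by means of Brownian motion or the heat kernel is familiar in Nevanlinna theory \cite{Car,Don}. No result of \cite{DD} is used: besides textbook theorems, we quote only the Gaussian bound \eqref{gauss}.

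\tableofcontents

\section{Flat sections and the heat flow}\label{sec1}

This section recalls the definitions and reduces estimates on the exponents to estimates on Laplacians.

\subsection{The heat flow on the universal cover}

Let $\Xt$ be the universal cover of $X$, with deck group $\Gamma$, a base point $o$ and a relatively compact Borel fundamental domain $\Omega$. We write $dy$ for the volume and $d\mu=dy/\vol(X)$. We fix $\chi\in C_c^\infty(\Xt)$ with $\chi\geq0$ and $\sum_{\gamma\in\Gamma}\chi\circ\gamma=1$. The generator $L=\Delta/2$ of Brownian motion satisfies
\begin{equation}\label{kahler}
(Lf)\,\frac{\omega^d}{d!}=\sqrt{-1}\,\partial\bar\partial f\wedge\frac{\omega^{d-1}}{(d-1)!}.
\end{equation}

The heat kernel $p_t(x,y)$ of $L$ on $\Xt$ is smooth, positive, symmetric, $\Gamma$-invariant and of mass one. It acts on measures by $P_t\sigma(x)=\int p_t(x,y)\,d\sigma(y)$, and on functions by $P_tf=P_t(f\,dy)$. As $X$ is compact, the volume of balls in $\Xt$ grows at most exponentially, and the Gaussian bound holds \cite{CLY}: for every $t_0$ there is $C$ such that
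\begin{equation}\label{gauss}
|\nabla_y^jp_t(x,y)|\leq C\,t^{-d-j/2}\,e^{-\dist(x,y)^2/(Ct)}\qquad(0<t\leq t_0,\ j=0,1,2).
\end{equation}

Call $f$ \emph{moderate} if $fe^{-A\dist(o,\cdot)}$ is integrable on $\Xt$ for some $A$. We use Dynkin's formula in the following form.

\begin{lem}\label{dynkin}
Let $f$ be moderate, and suppose that the distribution $Lf+a$ is a nonnegative measure for some constant $a$. Then, for $0<s<t$,
$$P_tf-P_sf=\int_s^tP_\tau(Lf)\,d\tau.$$
If $f$ is continuous, this also holds for $s=0$, with $P_0f=f$.
\end{lem}

\begin{proof}
The partial sums $\chi_n$ of $\sum\chi\circ\gamma$ increase, are bounded in $C^2$, and eventually equal $1$ on any compact set. By the definition of $Lf$,
$$\int\chi_n\,p_\tau(x,\cdot)\,Lf=\int f\,L\big(\chi_n\,p_\tau(x,\cdot)\big)\,dy.$$
The left side tends to $P_\tau(Lf)(x)$ by monotone convergence. By \eqref{gauss} and dominated convergence, the right side tends to $\int f\,Lp_\tau(x,\cdot)\,dy=\partial_\tau P_\tau f(x)$. Now integrate in $\tau$. If $f$ is continuous, \eqref{gauss} also gives $P_sf(x)\to f(x)$ as $s\to0$.
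\end{proof}

\subsection{Growth of flat sections}

Fix a Hermitian metric on $E$. Let $V$ be the space of flat sections of $\Lambda^kE$ over $\Xt$, with the monodromy action of $\Gamma$. The norm $|v|$ of $v\in V$ is a function on $\Xt$. The compact manifold
$$M=\P(\Lambda^kE)=(\Xt\times\P(V))/\Gamma$$
is foliated by the images of the sets $\Xt\times\{[v]\}$, and a union of leaves is called \emph{invariant}. We view functions on $M$ as $\Gamma$-invariant functions of $(x,[v])$, on which $\nabla$, $L$ and $P_t$ act through $x$. For instance,
$$\phi(x,[v])=(L\log|v|)(x)$$
is smooth on $M$. Likewise the length of $\nabla\log|v|$ is continuous on $M$, so the functions $\log|v|$ are uniformly Lipschitz.

Given a basis $(v_i)$ of $V$, put $\rho=\max_i\log|v_i|$. Whatever the basis, the logarithm of the norm of parallel transport in $\Lambda^kE$ from $x\in\Omega$ to $y\in\Xt$ is $\rho(y)+O(1)$. So the definition of $\lambda:=\lambda_1+\dots+\lambda_k$ by Kingman's theorem reads
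\begin{equation}\label{deflambda}
\lambda=\lim_{t\to\infty}\frac1t\int_\Omega P_t\rho\,d\mu=\lim_{t\to\infty}\frac{\rho(B_t)}t\quad\text{almost surely},
\end{equation}
where $B$ is Brownian motion on $\Xt$ with initial law $\mu|_\Omega$.

\begin{lem}\label{compare}
Let $f$ be a smooth function on $\Xt$ with $|f|=O(1+\dist(o,\cdot))$, and let $a$ be a constant. If $Lf\geq a$ and $f-\rho$ is bounded above, then $\lambda\geq a$. If $Lf\leq a$ and $f-\rho$ is bounded below, then $\lambda\leq a$.
\end{lem}

\begin{proof}
Lemma \ref{dynkin}, applied to $\pm f$, gives $P_tf\geq f+at$ in the first case and $P_tf\leq f+at$ in the second. Insert this in \eqref{deflambda}.
\end{proof}

\subsection{Harmonic measures}

A probability measure $\nu$ on $M$ is \emph{harmonic} if $\nu(P_tg)=\nu(g)$ for all $t$ and all continuous $g$. The same then holds for Borel functions $g$ that are bounded or nonnegative. The projection of $\nu$ to $X$ is invariant under the heat flow, so it equals $\mu$.

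The commuting operators $P_t$ preserve $C^0(M)$, by dominated convergence. By the Markov--Kakutani theorem, every non-empty closed invariant set, such as $\Gr(k,E)$, therefore carries a harmonic measure.

\begin{lem}\label{harm}
If $\nu$ is harmonic, then $\nu(\phi)\leq\lambda$, and the leaf of $\nu$-almost every point lies in $\supp(\nu)$.
\end{lem}

\begin{proof}
By Lemma \ref{dynkin},
\begin{equation}\label{drift}
P_t\log|v|-\log|v|=\int_0^tP_\tau\phi\,d\tau.
\end{equation}
On $\Omega\times\P(V)$ the left side is at most $P_t\rho+C$, with $C$ independent of $t$. Integration against $\nu$ gives $t\,\nu(\phi)\leq\int_\Omega P_t\rho\,d\mu+C$, hence the first claim. The open set $U=M\setminus\supp(\nu)$ satisfies $\nu(P_1\mathbf 1_U)=\nu(U)=0$, while $P_1\mathbf 1_U>0$ on every leaf that meets $U$. This is the second claim.
\end{proof}

\section{Comparison with a holomorphic subbundle}\label{sec2}

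In this section we prove \eqref{ineq} and \eqref{crit}. Put $Q=\det(E/F)$ and let $\ell:\Lambda^kE\to Q$ be the natural holomorphic surjection. By definition $D_F=\P(\ker\ell)$. Since $E$ is flat,
$$c:=\pi\deg(F)=-\pi\deg(Q).$$

Given a metric on $Q$ and a local holomorphic frame $e$, the function $L\log|e|$ does not depend on $e$, and its mean over $X$ is $c$ by \eqref{kahler}. Solving Poisson's equation on $X$, we choose the metric so that
\begin{equation}\label{frame}
L\log|e|=c.
\end{equation}
The function
$$u(x,[v])=\log\frac{|\ell(v)|}{|v|}(x)$$
is bounded above on $M$ and smooth outside $D_F$.

\subsection{The inequality}

\begin{thm}\label{thm1}
For any flat bundle $E$ and any holomorphic subbundle $F$ of co-rank $k$, one has $\lambda_1+\dots+\lambda_k\geq\pi\deg(F)$.
\end{thm}

\begin{proof}
Let $f=\frac12\log\sum_i|\ell(v_i)|^2$. It is smooth because $\ell$ is onto, and $f-\rho$ is bounded above. Locally $\ell(v_i)=f_ie$ with $f_i$ holomorphic. As $\log\sum|f_i|^2$ is plurisubharmonic, \eqref{frame} gives $Lf\geq c$.

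To apply Lemma \ref{compare}, it remains to bound $f$ from below. The operator norm of $\ell$ is at least some $\kappa>0$ on $X$. So for each $y\in\Xt$ there is $v\in V$ with $|v|(o)=1$ and
$$|\ell(v)|(y)\geq\kappa\,|v|(y)\geq\kappa\,e^{-C\dist(o,y)}.$$
The coordinates of $v$ in the basis $(v_i)$ are bounded, so $f(y)\geq-C\dist(o,y)-C'$.
\end{proof}

\subsection{A sufficient condition for equality}

\begin{prop}\label{suff}
Let $K\subset M$ be a closed invariant set disjoint from $D_F$. If the vectors whose leaves lie in $K$ span $V$, then $\lambda=c$.
\end{prop}

\begin{proof}
Choose the basis $(v_i)$ among these vectors, and put
$$w_i=\log|\ell(v_i)|=\log|v_i|+u(\cdot,[v_i]).$$
Both $u$ and $\nabla u$ are bounded on the compact set $K$. Hence $w_i=\log|v_i|+O(1)$ and $|\nabla w_i|\leq C$, while $Lw_i=c$ by \eqref{frame}.

Fix $\varepsilon>0$, and put $S=\sum_i\exp(\varepsilon w_i)$ and $f=\varepsilon^{-1}\log S$. Then $f-\rho$ is bounded, and
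$$Lf\leq\frac{LS}{\varepsilon S}=\frac1S\sum_i\Big(c+\frac\varepsilon2|\nabla w_i|^2\Big)\exp(\varepsilon w_i)\leq c+\frac{\varepsilon C^2}2.$$
Lemma \ref{compare} gives $\lambda\leq c+\varepsilon C^2/2$. Let $\varepsilon\to0$ and use Theorem \ref{thm1}.
\end{proof}

\subsection{The equality case}

Until the end of Subsection \ref{subint} we make the following assumption, which is also made in \cite{DD}.

\begin{assu}\label{noleaf}
No leaf is contained in $D_F$; that is, $\ell(v)\not\equiv0$ whenever $v\neq0$.
\end{assu}

It holds when $V$ is irreducible, because $\{v:\ell(v)\equiv0\}$ is a proper $\Gamma$-invariant subspace.

Let $K_F$ be the union of the leaves that do not meet $D_F$. By Hurwitz's theorem, a locally uniform limit of nowhere vanishing holomorphic sections on $\Xt$ vanishes nowhere or identically. Hence $K_F$ is closed.

For $v\neq0$, the Poincar\'e--Lelong formula and \eqref{frame} give
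\begin{equation}\label{PL}
Lu(\cdot,[v])=c-\phi(\cdot,[v])+\sigma_v,\qquad\text{where }\ \sigma_v=\pi\,[\operatorname{div}\ell(v)]\wedge\frac{\omega^{d-1}}{(d-1)!}.
\end{equation}
The measure $\sigma_v$ is nonnegative, and it is zero exactly when $\ell(v)$ has no zero. We count the zeros with the heat kernel:
$$\delta(x,[v])=P_1\sigma_v(x).$$
This defines a Borel function $\delta:M\to[0,\infty]$. Since $p_1>0$, its zero set is $K_F$.

\begin{lem}\label{bounded}
Each function $u(\cdot,[v])$ is moderate, and $P_1u$ is bounded on $M$.
\end{lem}

\begin{proof}
We show that $\int_\Omega|u(y,[v])|\,dy$ is bounded independently of $v$. By invariance the same bound then holds on every translate $\gamma\Omega$, and both claims follow by summing over $\gamma$, using \eqref{gauss} and the volume growth.

By compactness, it suffices to bound the integral of $|u|$ near a given point $x_0$, for $v$ near a given $v_0\neq0$. In a chart around $x_0$ write $\ell(v)=f_ve$, so that $u=\log|f_v|+O(1)$. Take a small Euclidean ball containing $x_0$ whose center $x_1$ satisfies $f_{v_0}(x_1)\neq0$. On this ball the subharmonic functions $\log|f_v|$ are uniformly bounded above. Their means are at least $\log|f_v(x_1)|$, which is bounded below for $v$ near $v_0$. So they are bounded in $L^1$.
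\end{proof}

\begin{prop}\label{jensen}
Every harmonic measure $\nu$ satisfies $\nu(\phi)=c+\nu(\delta)$. Moreover, $\nu(\delta)=0$ if and only if $\supp(\nu)\cap D_F=\emptyset$.
\end{prop}

\begin{proof}
Lemma \ref{dynkin} and \eqref{PL} give the following identity on $M$:
$$P_1(P_1u)-P_1u=c-\int_1^2P_\tau\phi\,d\tau+\int_0^1P_\tau\delta\,d\tau.$$
Integrate it against $\nu$. The left side gives $0$, because $P_1u$ is bounded. The right side gives $c-\nu(\phi)+\nu(\delta)$.

Next, $\nu(\delta)=0$ means that $\nu(K_F)=1$. In that case the closed set $K_F$ contains $\supp(\nu)$, which therefore misses $D_F$. Conversely, if $\supp(\nu)$ misses $D_F$, then $\nu(K_F)=1$ by Lemma \ref{harm}.
\end{proof}

\begin{thm}\label{thm2}
Suppose that $\Lambda^kE$ is irreducible, and let $\nu$ be any harmonic measure on $\P(\Lambda^kE)$. The following are equivalent:
\begin{enumerate}
\item[(a)] $\lambda_1+\dots+\lambda_k=\pi\deg(F)$;
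\item[(b)] the support of $\nu$ does not meet $D_F$;
\item[(c)] some leaf does not meet $D_F$.
\end{enumerate}
\end{thm}

\begin{proof}
By Proposition \ref{jensen} and Lemma \ref{harm}, $c+\nu(\delta)=\nu(\phi)\leq\lambda$. So (a) forces $\nu(\delta)=0$, which is (b). The support contains a leaf, so (b) implies (c). If (c) holds, the vectors whose leaves lie in $K_F$ span a non-zero $\Gamma$-invariant subspace, which must be $V$. Proposition \ref{suff} then gives (a).
\end{proof}

\begin{rem}
Every minimal closed invariant set is the support of a harmonic measure, by Lemma \ref{harm}. So in (b) the support can be replaced by any such set; this is the formulation of the criterion in terms of limit sets. Taking $\nu$ on $\Gr(k,E)$ shows also that (a) holds exactly when the pullback of $F$ to $\Xt$ has a flat complement.
\end{rem}

\section{The gap as an intersection number}\label{sec3}

In this section we identify the two integrals in Proposition \ref{jensen}, which gives \eqref{gap}. We fix a harmonic measure $\nu$.

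\subsection{The geometric intersection}\label{subint}

For a $(1,1)$-form $\alpha$ on $M$, write $\alpha\wedge\omega^{d-1}=g_\alpha\,\omega^d$ along the leaves. The current of \cite{DD} is $T_\nu(\alpha)=\pi d\cdot\nu(g_\alpha)$. For smooth $g$ on $M$, integrating Lemma \ref{dynkin} against $\nu$ gives $\nu(Lg)=0$. By \eqref{kahler}, this says that $T_\nu$ is pluriharmonic, so its value on a Chern form does not depend on the metric.

Along the leaves, the Chern form of $\Oo(1)$ is $\frac{\sqrt{-1}}\pi\partial\bar\partial\log|v|$. Moreover, $\ell$ is a section of $\Oo(1)\otimes Q$ with divisor $D_F$. Hence \eqref{kahler} and \eqref{frame} give
\begin{equation}\label{chern}
T_\nu\big(c_1(\Oo(1))\big)=\nu(\phi),\qquad T_\nu\big(c_1(\Oo(D_F))\big)=\nu(\phi)-c.
\end{equation}

The geometric intersection is defined through Garnett's harmonic densities \cite{Gar}, which are obtained as follows. Lift $\nu$ to a $\Gamma$-invariant Radon measure $\tilde\nu$ on $\Xt\times\P(V)$. Disintegrate it as $\tilde\nu=\int\nu_v\,dm([v])$, where $m$ is a finite measure on $\P(V)$ and the $\nu_v$ are Radon measures on $\Xt$. For smooth compactly supported $g$ we have $\tilde\nu(Lg)=\nu(L\sum_\gamma g\circ\gamma)=0$. Taking $g=g_1(x)g_2([v])$, with $g_1$ in a countable dense set of test functions, we get $L\nu_v=0$ for $m$-almost every $[v]$. By Weyl's lemma, $\nu_v=H_v\,dy$ with $H_v\geq0$ harmonic.

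\begin{defn}
The \emph{geometric intersection} of $T_\nu$ and $D_F$ is
$$T_\nu\cap[D_F]=\int_{\P(V)}\Big(\int_{\Xt}\chi H_v\,d\sigma_v\Big)dm([v]).$$
\end{defn}

This is the definition of \cite[\S3.3]{DD}, with $\chi$ the sum of lifts of the members of a partition of unity on $X$.

\begin{prop}\label{unfold}
One has $T_\nu\cap[D_F]=\nu(\delta)$.
\end{prop}

\begin{proof}
Harnack's inequality holds with a uniform constant on the unit balls of $\Xt$. So $H_v$ grows at most exponentially, and $P_1H_v=H_v$ by Lemma \ref{dynkin}.

The measure $d\Theta=p_1(x,y)\,d\sigma_v(y)\,d\tilde\nu(x,[v])$ on $\Xt\times\Xt\times\P(V)$ is invariant under the diagonal action of $\Gamma$. Therefore
$$\int\chi(x)\,d\Theta=\sum_\gamma\int\chi(x)\chi(\gamma y)\,d\Theta=\sum_\gamma\int\chi(\gamma^{-1}x)\chi(y)\,d\Theta=\int\chi(y)\,d\Theta.$$
Integrating first in $y$, the left side is $\tilde\nu(\chi\delta)=\nu(\delta)$. Integrating first in $x$, the right side is $\iint\chi\,(P_1H_v)\,d\sigma_v\,dm=T_\nu\cap[D_F]$.
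\end{proof}

\subsection{The exponent of a harmonic measure}

The next proof adapts an argument from the theory of random matrix products \cite{FK}.

\begin{prop}\label{furst}
If $V$ is irreducible, then $\nu(\phi)=\lambda$.
\end{prop}

\begin{proof}
Choose $(B_0,[v])\in\Omega\times\P(V)$ with law $\nu$, and run a Brownian motion $B$ from $B_0$. Let $\xi_n\in M$ be the class of $(B_n,[v])$, and let $a_n=\log|v|(B_{n+1})-\log|v|(B_n)$. The sequence $(\xi_n,a_n)$ is stationary. The variable $a_0$ is integrable by \eqref{gauss}, with mean $\nu(\phi)$ by \eqref{drift}. By Birkhoff's theorem, $Z=\lim\frac1n\log|v|(B_n)$ exists almost surely and has mean $\nu(\phi)$.

Write $\E[Z\mid\xi_0]=z(\xi_0)$. As $Z$ is shift-invariant, the Markov property gives $z(\xi_n)=\E[Z\mid[v],B_0,\dots,B_n]$, and this martingale tends to $Z$ in $L^1$. But $\E|Z-z(\xi_n)|$ does not depend on $n$, by stationarity. Hence $Z=z(\xi_0)$ almost surely. Since $z\leq\nu(\phi)$ on a set of positive measure, there is $x\in\Xt$ for which
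$$W_x=\Big\{v\in V:\ \limsup_{n\to\infty}\frac1n\log|v|(B_n)\leq\nu(\phi)\ \text{ almost surely when }B_0=x\Big\}$$
contains a non-zero vector.

The set $W_x$ is a linear subspace, and $\gamma W_x=W_{\gamma x}$. It does not depend on $x$: since $p_1>0$, the laws of $(B_n)_{n\geq1}$ for different starting points have the same null sets. By irreducibility, $W_x=V$ for all $x$. Applying this to a basis and using \eqref{deflambda}, we get $\lambda\leq\nu(\phi)$. Lemma \ref{harm} gives the opposite inequality.
\end{proof}

Equation \eqref{chern} and Propositions \ref{jensen}, \ref{unfold} and \ref{furst} together prove the following.

\begin{thm}\label{thm3}
Let $\nu$ be a harmonic measure on $\P(\Lambda^kE)$. If no leaf is contained in $D_F$, then
$$T_\nu\big(c_1(\Oo(1))\big)-\pi\deg(F)=T_\nu\big(c_1(\Oo(D_F))\big)=T_\nu\cap[D_F].$$
This number is finite and nonnegative, and it vanishes if and only if $\supp(\nu)$ does not meet $D_F$. If $\Lambda^kE$ is irreducible, then no leaf is contained in $D_F$, and
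$$\lambda_1+\dots+\lambda_k=T_\nu\big(c_1(\Oo(1))\big)=\pi\deg(F)+T_\nu\cap[D_F].$$
\end{thm}

\begin{rem}
The statements involving $F$ are proved in \cite{DD} for compact $X$, as here. The equality $\nu(\phi)=\lambda$ is also obtained there when $X$ is complete, of finite volume and with Ricci curvature bounded below, provided $\nabla\log|v|$ and $\phi$ are bounded. The proof of Proposition \ref{furst} covers that case. It\^o's formula shows that $a_0$ is integrable with mean $\nu(\phi)$, and $\nu(\phi)\leq\lambda$ follows from $Z\leq\lambda$.
\end{rem}

\section{An application}

Proposition \ref{suff} makes no irreducibility assumption. As a result, the formula of \cite[\S4.1]{DD} for families of Hodge structures of weight one holds whatever the monodromy.

\begin{prop}
Suppose that $E$ carries a flat Hermitian form of signature $(r-k,k)$, with $k\leq r-k$, which is definite on the holomorphic subbundle $F$ of co-rank $k$. Then $\lambda_1+\dots+\lambda_k=\pi\deg(F)$.
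\end{prop}

\begin{proof}
As in \cite{DD}, take for $K$ the set of isotropic $k$-planes. It is non-empty, closed, invariant and disjoint from $D_F$. The corresponding vectors span a subspace of $V$ that is stable under $U(r-k,k)$. This group acts irreducibly on $V\simeq\Lambda^k\mathbb C^r$, so Proposition \ref{suff} applies.
\end{proof}

\end{document}
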